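# Fractional Dynamics with Non-Local Scaling: The Exact Order Threshold for Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time behavior of Tarasov's mappings with non-local scaling, which solve periodically kicked equations with Hadamard type operators of order $\alpha$ and weight $\eta>0$. We prove that chaos is possible if and only if $\alpha>2$. For $\alpha\le2$, every bounded orbit converges, whatever the locally Lipschitz nonlinearity and the kick amplitude. For every $\alpha>2$, any continuous interval map can be approximated by the map of successive maxima for a suitable polynomial nonlinearity. This gives symbolic dynamics in logarithmic time. For $\alpha>3$, the Chirikov–Taylor mapping with non-local scaling is chaotic for all sufficiently large amplitudes. The proofs are analytic and keep the entire memory.

## 1. Introduction

Processes without a preferred time scale are described by the dilations $t\to\rho t$ and their generator $t\,d/dt$. Hadamard type operators [2] are non-local, non-integer powers of $t\,d/dt+\eta$. Tarasov [1] solved equations with these operators and periodic kicks by the method of [3]. He obtained the mappings

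$$X_n=\Phi_n-\frac{A}{\Gamma(\alpha)}\sum_{k=1}^{n-1}\frac1k\Big(\frac kn\Big)^{\eta}\Big(\ln\frac nk\Big)^{\alpha-1}\Lambda[X_k],\tag{1}$$

where $\Phi_n$ contains the initial conditions. In the conclusion of [1] he conjectured that such systems have a new type of chaotic motion, related to scale invariance. Their dynamics was not studied there.

Related work extended the derivation of mappings to other operators [4]. For power-law memory, equations for asymptotic cycles are known [5], and the lowest order compatible with chaos has been discussed mainly on numerical grounds [6,7]. We know of no theorem on the long-time behavior of (1).

In logarithmic time, (1) is close to a Volterra equation with a gamma kernel. Convergence for Volterra equations under sign conditions on the kernel is classical [8,9]. The case $\alpha=3$ corresponds to the single-loop feedback system in which Sparrow [10] found chaos. For equations with a fixed delay, chaos has been proved for specially constructed feedback [11,12] and, with computer assistance, for the Mackey–Glass equation [13]. These results on chaos do not cover (1). Here the order is arbitrary, the memory is unbounded and there is an equation for each kick number. Moreover, only finitely many initial conditions can be chosen, rather than a whole history.

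In this article we prove the following for every $\eta>0$, both for the Hadamard type derivative and for its Caputo modification.

1. For $0<\alpha\le2$, all bounded orbits converge and the entropy is zero (Theorem 3.2).
2. For every $\alpha>2$, successive maxima can follow any prescribed interval map, with arbitrarily small error at every step (Theorem 4.2). In particular, (1) is chaotic for suitable polynomials $\Lambda$ (Corollary 4.1).
3. For $\alpha>3$ and $\Lambda[X]=\sin X$, the entropy is at least $c\ln|A|$ for all large $|A|$ (Theorem 5.3).

Several general ideas are borrowed. Section 3 uses the Popov multiplier, as in frequency methods for Volterra equations [9]. Section 4 uses Lorenz's map of maxima [14], nearly piecewise constant feedback [11,12], and the large-parameter reduction of relaxation oscillations to maps [15]. The phase-dependent impulses in Section 5 are analogous to scattering on resonance [16].

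## 2. Hadamard type operators and mappings in logarithmic time

### 2.1. Operators and mappings

Let $m-1<\alpha\le m\in\mathbb N$, $\eta>0$ and $0<a<\theta$. Put

$$\mathcal J^{\alpha}X(t)=\frac1{\Gamma(\alpha)}\int_a^t\Big(\frac{t'}t\Big)^\eta\Big(\ln\frac t{t'}\Big)^{\alpha-1}X(t')\frac{dt'}{t'},\qquad \mathcal D^m=t^{-\eta}\Big(t\frac d{dt}\Big)^mt^\eta .$$

The Hadamard type derivative is $\mathcal D^\alpha=\mathcal D^m\mathcal J^{m-\alpha}$, and its Caputo modification is $\mathcal J^{m-\alpha}\mathcal D^m$. For either operator, consider

$$\mathcal D^\alpha X(t)+A\,\Lambda[X(t-0)]\sum_{k\ge1}\delta(t/\theta-k)=0 .$$

By Theorems 3.1 and 3.2 of [1], the values $X_n=X(n\theta-0)$ satisfy (1), where $\Phi_n$ is an arbitrary linear combination of $n^{-\eta}(\ln(n\theta/a))^{j+\gamma}$, $0\le j<m$. Here $\gamma=\alpha-m$ for the first operator and $\gamma=0$ for the second.

Introduce

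$$s_n=\eta\ln n,\qquad f=-A\eta^{-\alpha}\Lambda,\qquad K(s)=\frac{s^{\alpha-1}e^{-s}}{\Gamma(\alpha)}\quad(s>0),$$

with $K(s)=0$ for $s\le0$. Then (1) becomes

$$X_n=\phi(s_n)+\sum_{k<n}\frac\eta k\,K(s_n-s_k)f(X_k),\qquad \phi(s)=e^{-s}(s+s_a)^\gamma P(s).\tag{2}$$

Here $s_a=\eta\ln(\theta/a)>0$. The initial condition is an arbitrary polynomial $P$ of degree less than $m$. Below, $c$ and $C$ denote positive constants that may change from line to line.

**Theorem 2.1.** *Suppose $|f(X_k)|\le M$ for all $k$. Let $g=f(X_k)$ on $[s_k,s_{k+1})$, let $g=0$ for $s<0$, and put $x=\phi+K*g$. With $\nu=\frac12\min(\alpha,\eta,1)$ and $C=C(\alpha,\eta)$,*

$$|X_n-x(s)|\le CMn^{-\nu}+|\phi(s)-\phi(s_n)|\qquad(s_n\le s\le s_{n+1}).\tag{3}$$

**Proof.** Let $\mathcal K(z)=\eta z^{-1}K(-\eta\ln z)$ for $0<z<1$. The weight of $f(X_k)$ in $X_n$ is $\mathcal K(k/n)/n$. Its weight in $x(s_n)$ is $\int_{k/n}^{(k+1)/n}\mathcal K$.

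With $d=\min(z,1-z)$, we have $|\mathcal K|\le Cd^{\nu-1}$ and $|\mathcal K'|\le Cd^{\nu-2}$. Hence the weights differ by at most $Cn^{-\nu}\min(k,n-k)^{\nu-2}$, and these differences sum to $O(n^{-\nu})$. Finally, $\|K(\cdot+h)-K\|_{L^1}\le Ch^\nu$ and $s_{n+1}-s_n\le\eta/n$. $\square$

The same estimate of the weights shows that all orbits are bounded when $f$ is bounded.

### 2.2. Chaos in logarithmic time

Dilations act as shifts of $\ln t$, so we measure entropy per unit of $\ln t$.

**Definition 2.1.** Let $Q$ be a compact set of initial conditions whose orbits are uniformly bounded. Let $\mathcal N(n,\varepsilon)$ be the largest number of these orbits such that any two differ by at least $\varepsilon$ at some kick $k\le n$. Put

$$\operatorname{ent}(Q)=\sup_{\varepsilon>0}\ \limsup_{n\to\infty}\frac{\ln\mathcal N(n,\varepsilon)}{\ln n}.$$

The mapping is *chaotic* if $\operatorname{ent}(Q)>0$ for some such $Q$.

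**Definition 2.2.** An index $n$ is a *peak* if $X_n\ge X_k$ whenever $|s_k-s_n|\le1$. The mapping has *symbolic dynamics on $N$ symbols* if there are a set $Q$ as above, disjoint compact intervals $J_1,\dots,J_N$, and numbers $S_0,T$ with the following property. For every $\omega\in\{1,\dots,N\}^{\mathbb N}$, some orbit from $Q$ has peaks $n_1<n_2<\cdots$ with $X_{n_j}\in J_{\omega_j}$ and

$$|s_{n_1}-S_0|\le1,\qquad |s_{n_{j+1}}-s_{n_j}-T|\le1 .\tag{4}$$

**Theorem 2.2.** *Symbolic dynamics on $N$ symbols implies $\operatorname{ent}(Q)\ge\eta\ln(N/4)/(T+1)$.*

**Proof.** By (4), there are at most $4^p$ possible sequences $(\lfloor s_{n_j}\rfloor)_{j\le p}$. Thus at least $(N/4)^p$ words of length $p$ are realized with the same sequence.

Take two of the corresponding orbits. For some $j\le p$ we have, say, $X_{n_j}\ge X'_{n'_j}+\varepsilon$, where $\varepsilon$ is the least gap between the intervals. Since $n_j'$ is a peak and $|s_{n_j}-s_{n_j'}|<1$, we get $X_{n_j}-X'_{n_j}\ge\varepsilon$. This happens before $s=S_0+p(T+1)$. $\square$

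## 3. Non-local dynamics with parameter $0<\alpha\le2$

In this section $\|\cdot\|$ is the norm of $L^2(\mathbb R)$.

**Theorem 3.1.** *Let $0<\alpha\le2$, and let $f$ have Lipschitz constant $L$ and $f(0)=0$. For $u\in L^2$, put $y=K*u$ and $r=u-f(y)$. Then, with $C=C(\alpha,L)$,*

$$\|u-y\|\le C\|r\|,\qquad \|y(\cdot+h)-y\|\le C(1+|h|)\|r\| .$$

**Proof.** The Fourier transforms satisfy $\hat u=(1+i\omega)^\alpha\hat y$. Let $\omega>0$ and $\varphi=\arctan\omega$. By concavity, $\sin\alpha\varphi\ge\alpha\sin\varphi$ for $\alpha\le1$, and $\sin\alpha\varphi\ge\frac\alpha2\sin2\varphi$ for $1\le\alpha\le2$. In both cases

$$\operatorname{Im}(1+i\omega)^\alpha\ge\alpha\omega(1+\omega^2)^{-1/2}.\tag{5}$$

For $\Omega\ge1$, let the subscripts $0$ and $1$ denote the parts with frequencies $|\omega|\le\Omega$ and $|\omega|>\Omega$. By (5), $\langle u,y_0'\rangle\ge\frac{\alpha}{2\Omega}\|y_0'\|^2$. Also $\langle f(y_0),y_0'\rangle=0$, because the integrand is a total derivative. Therefore

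$$\frac{\alpha}{2\Omega}\|y_0'\|\le\|r\|+L\|y_1\| .$$

The high-frequency part of $f(y_0)$ has norm at most $L\|y_0'\|/\Omega$. Hence

$$\Omega^\alpha\|y_1\|\le\|u_1\|\le\|r\|+L\|y_1\|+\frac L\Omega\|y_0'\|\le\Big(1+\frac{2L}\alpha\Big)\big(\|r\|+L\|y_1\|\big).$$

Choose $\Omega$ with $\Omega^\alpha\ge2L(1+2L/\alpha)$. Then $\|y_1\|+\|u_1\|+\|y_0'\|\le C\|r\|$. Both claims follow, since $\|u_0-y_0\|\le C\|y_0'\|$. $\square$

**Theorem 3.2.** *Let $0<\alpha\le2$ and let $\Lambda$ be locally Lipschitz. Every bounded orbit of (1) converges to a root of $\eta^\alpha X+A\Lambda[X]=0$. Moreover, $\operatorname{ent}(Q)=0$ for every $Q$ in Definition 2.1.*

**Proof.** All constants below are uniform over $Q$, which may be a single point. The functions $x$ of Theorem 2.1 are bounded and uniformly equicontinuous. By (3),

$$g-f(x)=O(e^{-cs}).\tag{6}$$

Choose $R$ with $|x|,|X_n|\le R$, and put $x_*=R+1$. Redefine $f$ outside $[-R,R]$ so that it is globally Lipschitz and $f(x_*)=x_*$. Apply Theorem 3.1 to the nonlinearity $f(x_*+\cdot)-x_*$ and to $u=(g-x_*)\mathbf 1_{[0,S]}$.

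On $[0,S]$ we have $y=x-x_*+O(e^{-s/2})$. For $s>S$ we have $y=O(e^{-(s-S)/2})$. With (6), this bounds $\|r\|$ independently of $S$. Letting $S\to\infty$ gives

$$\int_0^\infty|g-x|^2\,ds\le C,\qquad\int_0^\infty|x(s+h)-x(s)|^2\,ds\le C(1+h)^2\quad(h>0).\tag{7}$$

By uniform continuity, $f(x(s))-x(s)\to0$ and $x(s+h)-x(s)\to0$. Thus the limit points of $x$ form an interval of fixed points of $f$.

Suppose that this interval contains $[p,q]$ in its interior, with $p<q$. Then there are arbitrarily late time intervals on which $x$ passes from $p$ to $q$ within $[p,q]$. Put $\bar K(s)=\int_s^\infty K$ for $s\ge0$. On those intervals $f(x)=x$, so

$$(\bar K*g)'=g-K*g=g-f(x)+\phi=O(e^{-cs}).$$

On the other hand, $\int_0^\infty\bar K=\alpha$, so dominated convergence gives $\bar K*g-\alpha x\to0$. Hence $\alpha(q-p)=0$, a contradiction. Thus $x$ converges, and by (3) so does $X_n$.

For the entropy, fix $\varepsilon$. Choose $h$ so that every $x$ oscillates by less than $\varepsilon/20$ on intervals of length $h$. Let $\bar x_i$ be the mean of $x$ on $[ih,(i+1)h]$. By (7), $\sum_i|\bar x_{i+1}-\bar x_i|^2\le C$, and so $\sum_{i\le J}|\bar x_{i+1}-\bar x_i|\le C\sqrt J$.

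On $[0,Jh]$, therefore, $x$ is within $\varepsilon/4$ of a step function with values in a fixed finite set and at most $C\sqrt J$ jumps, all at multiples of $h$. There are $\exp O(\sqrt J\ln J)$ such functions. By (3), $|X_n-x(s_n)|<\varepsilon/10$ except for a fixed number of initial kicks, which contribute a bounded factor. Taking $J$ proportional to $\ln n$ gives $\ln\mathcal N(n,\varepsilon)=o(\ln n)$. $\square$

**Corollary 3.1.** *For $0<\alpha\le2$ and $\Lambda[X]=\sin X$, every orbit converges, for every amplitude $A$.*

## 4. Non-local dynamics with parameter $\alpha>2$

Put $\beta=\alpha-1>1$. The kernel has its maximum $K_*=K(\beta)$ at $\beta$, and $K''(\beta)=-K_*/\beta$. We use a large parameter $T$, put $\ell=K(T)$, and write $\mathcal E$ for any quantity of size $O(e^{-cT})$.

### 4.1. Construction of the nonlinearity

The nonlinearity has two parts. A *relay* gives an impulse close to 1 when the solution falls to the level $\ell$. A small *bump* near the level $K_*$ then gives an impulse that depends on the height of the maximum.

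Let $G:\mathbb R\to[-1,1]$ be smooth and supported in $(-5,5)$. Choose a smooth function $b$, supported in $[-5,5]$, such that $b(y)=\frac1\pi\int_{\mathbb R}G'(y-\sigma^2)\,d\sigma$ for $y\le4$. Polar coordinates give Abel's inversion formula

$$\int_{\mathbb R}b(y-\sigma^2)\,d\sigma=G(y)\qquad(y\le4).\tag{8}$$

Define

$$\ell_1=-K'(T),\quad \tau^{\alpha-2}=\Gamma(\alpha+1)\ell_1,\quad \kappa=e^{-\sqrt T},\quad \mu=-\frac{T^2\sqrt\kappa}{\sqrt{2\beta}\,(\beta-1)e^\beta}.$$

Then $\ell_1=(1-\beta/T)\ell$ and $\tau=\mathcal E$. The number $\kappa$ decays faster than every power of $T$, while $\mathcal E=o(\kappa^2)$.

Let $\chi:\mathbb R\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[0,\infty)$. Put

$$f_0(x)=\frac1\tau\,\chi\Big(\frac{x-\ell}{\ell\tau^2}\Big)+\mu\,b\Big(\frac{x-K_*}{\kappa K_*}\Big).\tag{9}$$

### 4.2. One oscillation

**Theorem 4.1.** *Fix $C_0$. Suppose that on $[0,T+2]$*

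$$x(u)=H(u)+\int_0^uK(u-v)f_0(x(v))\,dv,\qquad |H^{(i)}(u)|\le C_0\ell e^{-u}\quad(i=0,1,2),$$

*where $H(0)=\ell$, $H'(0)=-\ell_1(1+\beta\kappa y)$ and $|y|\le3$. Then the following hold as $T\to\infty$, uniformly in $H$ and $y$.*

*(i) The first time $u'>1$ with $x(u')=\ell$ is $T+o(1)$, and $x'(u')=-\ell_1(1+\beta\kappa y')$ with $y'=G(y)+o(1)$.*

*(ii) $f_0(x)=0$ on $[\beta+1,u']$, and $\int_0^{u'}|f_0(x)|\,du\le2$.*

*(iii) On $[0,u']$ we have $x=K+o(1)$ and $\max x=K_*(1+\kappa y+o(\kappa))$.*

**Proof.** *Step 1: the relay.* Put $p=1+\beta\kappa y$ and $w=p^{1/\beta}=1+\kappa y+O(\kappa^2)$. Write $u=\tau\sigma$ and $x=\ell+\ell_1\tau\zeta(\sigma)$. Fix a large constant $R$.

For $\sigma\le R$, the bound $|f_0|\le2/\tau$ gives $x=O(\ell)$, so the bump does not act. By the choice of $\tau$,

$$\zeta(\sigma)=-p\sigma+\alpha\int_0^\sigma(\sigma-\sigma')^\beta\,\tau f_0\,d\sigma'+O(\tau).$$

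Here $0\le\tau f_0\le1$. Moreover, $\tau f_0=1$ if $\zeta\le-2\tau$, and $f_0=0$ if $\zeta\ge0$.

It follows that $\zeta\le\sigma^\alpha-p\sigma+O(\tau)$, so $\tau f_0=1$ for $C\tau\le\sigma\le w-C\tau$. For $w\le\sigma\le R$ we then have, by convexity,

$$\zeta\ge\sigma^\alpha-(\sigma-w)^\alpha-p\sigma-O(\tau)\ge\beta p(\sigma-w)-O(\tau).$$

Thus the relay is off for $w+C\tau\le\sigma\le R$, and its total impulse is $w+O(\tau)$.

For $R\tau\le u\le1$, as long as there is no further impulse,

$$\ell-C_0\ell u+cu^\beta\le x(u)\le K(1)+o(1),$$

with $c$ independent of $R$. Since $u^{\beta-1}\ge R^{\beta-1}\ell$, the left side exceeds $\ell$ if $R$ is large enough. The right side is below the bump. So no further impulse occurs up to $u=1$.

For $u\ge1$, the relay impulse and $H$ together contribute $wK^{(i)}(u)+\mathcal EK(u)$ to $x^{(i)}(u)$, for $i=0,1$.

*Step 2: the bump.* Until $x$ returns to $\ell$, we have $x=(w+\mathcal E)K+B$, where the contribution $B$ of the bump is $O(\mu)=o(1)$. The bump acts only when $x\ge K_*(1-5\kappa)$, and

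$$K(\beta+v)=K_*\big(1-v^2/(2\beta)+O(v^3)\big).$$

For a large constant $D$, the bump therefore cannot begin to act before $\beta-D\sqrt\kappa$. Consequently, for $|v|\le1$,

$$|B(\beta+v)|\le C|\mu|\big(|v|+D\sqrt\kappa\big)^\alpha=o(\kappa+v^2).$$

So the bump acts only for $|v|\le D\sqrt\kappa$. In that range

$$\frac{x-K_*}{\kappa K_*}=y-\frac{v^2}{2\beta\kappa}+o(1).$$

By (8), its total impulse is

$$I=\mu\sqrt{2\beta\kappa}\,\big(G(y)+o(1)\big)=-\frac{T^2\kappa}{(\beta-1)e^\beta}\big(G(y)+o(1)\big).\tag{10}$$

The integral of its absolute value is $O(T^2\kappa)$. This proves (ii) and (iii).

*Step 3: the return.* From $u=\beta+1$ until the return,

$$x^{(i)}(u)=(1+\kappa y)K^{(i)}(u)+IK^{(i)}(u-\beta)+O\big(\kappa^{4/3}K(u)\big),\qquad i=0,1 .$$

Hence $u'=T+d$ with $d=O(T^2\kappa)$. Up to errors $O(\kappa^{4/3}\ell)$,

$$0=dK'(T)+\kappa yK(T)+IK(T-\beta),$$

$$x'(u')=K'(T)+dK''(T)+\kappa yK'(T)+IK'(T-\beta).$$

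Put $\vartheta(u)=1-\beta/u$, so that $K'=-\vartheta K$ and $K''=(\vartheta^2-\beta/u^2)K$. Eliminating $d$ gives

$$\frac{x'(u')}{K'(T)}-1=\frac{\beta\kappa y}{T^2\vartheta(T)^2}+\frac{IK(T-\beta)}{\ell\,\vartheta(T)^2}\Big[\vartheta(T)\big(\vartheta(T-\beta)-\vartheta(T)\big)+\frac\beta{T^2}\Big]+O(\kappa^{4/3}).$$

The bracket is $-\beta(\beta-1)T^{-2}+O(T^{-3})$, and $K(T-\beta)/\ell\to e^\beta$. By (10), the right side equals $\beta\kappa(G(y)+o(1))$. This proves (i). $\square$

**Remark 4.1.** The condition $\alpha>2$ is used twice. It makes the duration $\tau$ of the relay impulse small. It also makes the coefficient $\beta-1=\alpha-2$ nonzero, and this coefficient passes information from one maximum to the next.

### 4.3. Mappings for successive maxima

**Theorem 4.2.** *Let $\alpha>2$, $A\ne0$ and $0<\varepsilon<1$, and let $G:\mathbb R\to[-1,1]$ be continuous. There are a polynomial $\Lambda$, numbers $S_0,T,\kappa>0$, and a continuous family of initial conditions $P_y$, $|y|\le2$, with the following properties. The orbits are uniformly bounded, and each has peaks $n_j$ satisfying (4). The normalized heights $Y_j=(X_{n_j}/K_*-1)/\kappa$ are continuous in $y$, and*

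$$|Y_1-y|\le\varepsilon,\qquad|Y_{j+1}-G(Y_j)|\le\varepsilon\quad\text{for all }j\ge1 .$$

**Proof.** Only the values of $G$ on $[-4,4]$ matter. By approximation, we may assume that $G$ is as in Section 4.1. Let $f$ be any continuous function with

$$\sup|f-f_0|\le e^{-3T}.\tag{11}$$

We take $T$ large, and then a number $S$ large depending on $T$ but not on $f$. Since $m\ge3$, we may choose the initial condition so that

$$\phi(S+u)=\ell e^{-u}\Big(1+\frac u{S+s_a}\Big)^\gamma(1+qu+q^2u^2).$$

Here $q=(\beta+o(1))/T$ is fixed by $\phi'(S)=-\ell_1(1+\beta\kappa y)$. The function $\phi$ is positive and decreasing. For $|u|\le3T$, both $\phi$ and $-\phi'$ are comparable to $\ell e^{-u}$, and $|\phi''|\le C\ell e^{-u}$.

*Removal of the discreteness.* The differences $X_n-\phi(s_n)$ and $x-\phi$ are bounded in terms of $T$. So there is $R=R(T)$ such that $f_0(X_n)=f_0(x(s))=0$ for $s_n\le s\le S-R$. For $s\ge S-R$, the right side of (3) tends to zero uniformly as $S\to\infty$. We may therefore assume that $|g-f_0(x)|\le2e^{-3T}$ for all $s\ge0$. Since $K''\in L^1$ and $K(0)=K'(0)=0$,

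$$x=\phi+E+K*f_0(x),\qquad\|E\|_{C^2}\le Ce^{-3T}.$$

*The first descent.* Before $x$ reaches $\ell$, only the bump acts, so $x-\phi=o(1)$ in $C^1$. Thus $x$ crosses the bump with speed at least $K_*/2$ and receives an impulse of total variation $O(|\mu|\kappa)$.

This happens at a time $s'$ for which $\ell e^{S-s'}$ is comparable to 1. For $s'+1\le S+u\le S+T+3$, the impulse changes $x(S+u)$ and its first two derivatives by

$$O(|\mu|\kappa T^\beta\ell e^{-u})=o(\kappa)\,\ell e^{-u}.$$

Hence $x$ first reaches $\ell$ at a time $S_1=S+o(\kappa)$, with slope $-\ell_1(1+\beta\kappa y_1)$, where $y_1=y+o(1)$.

*Induction.* Suppose that the crossing times $S_1,\dots,S_j$ have been constructed. Let $H(u)$ be the value at $S_j+u$ of $\phi+E$ plus the contribution of all impulses before $S_j$. By Theorem 4.1(i) and (ii), the completed oscillations contribute at most

$$C\sum_{k\ge1}K\big(k(T-1)+u\big)\le C\ell e^{-u}\qquad(0\le u\le T+2)$$

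to $|H^{(i)}|$, for $i\le2$. The same bound holds for $\phi$, for $E$, and for the impulse of the first descent.

Thus Theorem 4.1 applies with one constant $C_0$ for all $j$. It gives $S_{j+1}=S_j+T+o(1)$ and $y_{j+1}=G(y_j)+o(1)$, uniformly in $j$. The crossings are transversal, so each $S_j$ is continuous in $y$.

Let $n_j$ maximize $X_n$ over $|s_n-S_j-\beta|\le2$. By Theorem 4.1(iii) and (3), we have $s_{n_j}=S_j+\beta+o(1)$ and $Y_j=y_j+o(1)$. So $n_j$ is a peak and (4) holds with $S_0=S+\beta$. Locally in $y$, the height $X_{n_j}$ is a maximum of finitely many continuous functions, so it is continuous. The required inequalities follow for large $T$.

*Polynomial nonlinearity.* The orbits for all $f$ satisfying (11) lie in one compact interval. By the Weierstrass theorem, some such $f$ coincides with a polynomial on that interval. Take $\Lambda$ to be $-\eta^\alpha/A$ times this polynomial. $\square$

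**Corollary 4.1.** *For all $\alpha>2$, $A\neq0$ and $N$, there is a polynomial $\Lambda$ for which (1) has symbolic dynamics on $N$ symbols. Hence (1) is chaotic for some locally Lipschitz $\Lambda$ if and only if $\alpha>2$.*

**Proof.** Choose disjoint nondegenerate compact intervals $I_1,\dots,I_N\subset[-\frac12,\frac12]$. Choose $G$ equal to $-1$ and $1$ at the two ends of each, and take $\varepsilon=\frac14$.

The range of $Y_1$ contains every $I_k$. If $Y_j$ maps a parameter interval onto $I_{\omega_j}$, then the image of that interval under $Y_{j+1}$ contains $[-\frac34,\frac34]$. So $Y_{j+1}$ maps a compact subinterval onto $I_{\omega_{j+1}}$. A point in the intersection of these nested intervals realizes $\omega$. The last claim follows from Theorem 2.2 with $N=5$ and Theorem 3.2. $\square$

## 5. Chirikov–Taylor mapping with parameter $\alpha>3$

Let $\Lambda[X]=\sin X$. Put

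$$\lambda=(|A|\eta^{-\alpha})^{2/3},\qquad z=x/\lambda,\qquad F=\pm\lambda^{1/2}\sin\lambda z,$$

where the sign is that of $-A$. For large $\lambda$, the force $F$ averages out except near critical points of $z$.

### 5.1. Impulse at a turning point

We use two estimates. On an interval where $z'\ne0$, integration by parts gives

$$\Big|\int F\Big|\le\lambda^{-1/2}\Big(2\max\frac1{|z'|}+\int\frac{|z''|}{z'^2}\Big).\tag{12}$$

On an interval where $|z''|\ge m_0>0$, van der Corput's lemma [17, Ch. VIII] gives

$$\Big|\int F\Big|\le8m_0^{-1/2}.\tag{13}$$

**Theorem 5.1.** *Let $\alpha>3$, and fix $m_0,d,c_0>0$ with $8m_0^{-1/2}\int_0^{2d}|K'''|\le m_0/2$. Consider a family of functions $H$ on intervals $[0,u_0+d]$ of bounded length, $u_0\geq d$. Suppose that the family is bounded in $C^2$, has equicontinuous second derivatives, and satisfies*

$$H'(u_0)=0,\qquad|H'|\ge c_0\ \text{ on }[0,u_0-d],\qquad|H''|\ge2m_0\ \text{ on }[u_0-d,u_0+d].$$

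*Let $z(u)=H(u)+E(u)+\int_0^uK(u-v)F(v)\,dv$ and $w=\int_0^{u_0+d}F$. If $\|E\|_{C^2}$ and $1/\lambda$ are small enough, then $z$ has exactly one critical point $u_*$ in $[0,u_0+d]$, and*

$$\Big|\frac{d^i}{du^i}\Big[\int_0^{u_0+d}K(u-v)F(v)\,dv-wK(u-u_*)\Big]\Big|\le C\lambda^{-\nu_1}e^{-u/2}\qquad(u\ge0,\ i\le2).\tag{14}$$

*The constants $C$ and $\nu_1\in(0,\frac12)$ do not depend on $H$ or $E$. Moreover, as $\|E\|_{C^2}+1/\lambda\to0$, we have uniformly $u_*=u_0+o(1)$, $z(u_*)=H(u_0)+o(1)$ and*

$$w=\pm\sqrt{\frac{2\pi}{|H''(u_0)|}}\,\sin\Big(\lambda z(u_*)+\frac\pi4\operatorname{sgn}H''(u_0)\Big)+o(1).\tag{15}$$

**Proof.** Put $\Psi(u)=\int_0^uF$. Since $\alpha>3$, we have $K''(0)=0$ and $K'''\in L^1$. Hence $(z-H-E)^{(i)}=K^{(i+1)}*\Psi$ for $i\le2$.

Fix $0<d'\le d$. On $[0,u_0-d']$ we have $|H'|\ge c'>0$. As long as $\|z-H\|_{C^2}\le c'/2$, estimate (12) gives $\Psi=O(\lambda^{-1/2})$. This in turn gives $\|z-H\|_{C^2}\le\|E\|_{C^2}+O(\lambda^{-1/2})$. By continuity, both bounds hold on all of $[0,u_0-d']$.

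On $[u_0-d,u_0+d]$, as long as $|z''-H''|\le m_0$, estimate (13) gives $|\Psi|\le8m_0^{-1/2}+o(1)$. By the choice of $d$, this gives $|z''-H''|\le m_0/2+o(1)$. So these bounds also persist, and $z'$ is monotone there with $|z''|\ge m_0$.

For small $d'$, the number $z'(u_0-d')$ is $O(d')$ and has the sign opposite to $z''$. Therefore $z'$ has a single zero $u_*=u_0+O(d')$. Since $d'$ is arbitrary, $u_*-u_0\to0$.

Now $|z'|\ge c|u-u_*|$ on the whole interval. By (12) and (13),

$$|\Psi(u)-w\mathbf 1_{u\ge u_*}|\le C\min\Big(1,\frac{\lambda^{-1/2}}{|u-u_*|}\Big).\tag{16}$$

For $1<p<\infty$, the right side has $L^p$ norm $O(\lambda^{-1/(2p)})$. For large $p$, the functions $e^{u/2}K^{(i+1)}(u)$ belong to the dual space. Hölder's inequality proves (14).

By (14), $z(u_*)=H(u_0)+o(1)$. For fixed $R$ and $|\sigma|\le R$, it also gives

$$\lambda z(u_*+\sigma\lambda^{-1/2})=\lambda z(u_*)+\tfrac12H''(u_0)\sigma^2+o(1).$$

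By (16), the remaining times contribute $O(1/R)$ to $w$. The Fresnel integral now gives (15). $\square$

### 5.2. Sequences of turning points

Put $q_0=K'(T)/K'(T-\beta)$, which tends to $e^{-\beta}$ as $T\to\infty$. Put $\psi(u)=K(u)-q_0K(u-\beta)$. We use the initial conditions

$$\phi(S+u)=-\lambda y\ell(1+u)e^{-u}\Big(1+\frac u{S+s_a}\Big)^\gamma,\qquad1\le y\le2 .\tag{17}$$

For large $S$, the function $\phi/\lambda$ has a nondegenerate minimum near $S$, with value close to $-y\ell$. We call this its turning point. Consider finite sums

$$Z=\phi/\lambda+w_1K(\cdot-S_1)-q_1K(\cdot-S_1')+w_2K(\cdot-S_2)-\cdots$$

whose coefficients lie in the *windows*

$$|w_j-1|\le T^{-4},\qquad|q_j-q_0|\le T^{-3}.\tag{18}$$

Call such a sum *$\epsilon$-admissible* if each of the times $S_1,S_1',S_2,\dots$ is within $\epsilon$ of the turning point of the sum of the preceding terms. The next theorem defines these turning points inductively.

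**Theorem 5.2.** *Let $T$ be large. There is $m_0>0$ such that for every small $d>0$ there are $\epsilon,c_0>0$ with the following property, for all large $S$. Every $\epsilon$-admissible sum has a critical point $U$, its turning point, with $2m_0\le|Z''|\le1$ on $[U-d,U+d]$. Also $|Z'|\ge c_0$ from $d/2$ after the last time in the sum until $U-d$.*

*(i) If the last term is $w_jK(\cdot-S_j)$, then $U=S_j+\beta+\mathcal E$ is a maximum and $Z(U)=w_jK_*+\mathcal E$.*

*(ii) If the last term is $-q_jK(\cdot-S_j')$, then $U=S_j+T+O(1/T)$ is a minimum and*

$$Z(U)=\psi(T)-(q_j-q_0)e^\beta\ell+O(\ell T^{-4}).$$

**Proof.** Take $\epsilon\le\ell$. Put $u=s-S_j$, and let $H$ be the sum of the terms preceding $w_jK(u)$. We show by induction that $H$ is convex on $[-\frac12,\frac12]$ and that

$$|H^{(i)}(u)|\le C\ell(1+u)e^{-u}\qquad(0\le u\le T+3,\ i\le2).$$

For $j=1$ this follows from (17).

The function $H$ has a critical point within $\epsilon$ of $0$, so $H'\ge-C\epsilon$ on $[0,\frac12]$. For small $\epsilon$, it follows that $(H+w_jK)'\ge c_0$ on $[\frac d2,\frac12]$. For $u\ge\frac12$ we have $H^{(i)}=\mathcal EK(u)$. This proves the assertions in case (i).

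Now add the term $-q_jK(s-S_j')$. On $[S_j'+\frac d2,S_j+\beta+1]$ its derivative is negative and bounded away from zero, while $(H+w_jK)'\le C\epsilon$. For $\beta+1\le u\le T+2$, with two derivatives,

$$Z=\psi(u)+(w_j-1)K(u)-(q_j-q_0)K(u-\beta)+\mathcal EK(u)=\psi(u)+O(T^{-3})K(u).\tag{19}$$

For $\beta+1\le u\le2\beta$ we have $\psi'\le K'\le-cK$. For $u>2\beta$, put $r(u)=K'(u)/K'(u-\beta)$. Then

$$\psi'(u)=K'(u)\Big(1-\frac{r(T)}{r(u)}\Big),\qquad(\ln r)'=-\frac\beta{(u-\beta)(u-2\beta)}-\frac{\beta(\beta-1)}{u(u-\beta)} .$$

Hence $\psi'\le-cT^{-2}K(u)$ for $u\le T-1$. For $|\sigma|\le2$ we have, with one derivative,

$$\psi'(T+\sigma)=\beta^2T^{-2}\ell\big(\sigma e^{-\sigma}+O(1/T)\big).$$

By (19), $Z'$ next vanishes at $\sigma=O(1/T)$, and $Z''$ is comparable to $\ell T^{-2}$ for $|\sigma|\le\frac34$. At the critical point, $\psi(T+\sigma)=\psi(T)+O(\ell T^{-4})$, so (19) gives the value in (ii).

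This also gives the convexity needed at the next step. The bound on the next $H$ follows by summing the earlier terms, as in Theorem 4.2. $\square$

### 5.3. Symbolic dynamics for large amplitudes

**Theorem 5.3.** *For every $\alpha>3$ there are $c,\lambda_0>0$, depending only on $\alpha$, with the following property. If $\lambda=(|A|\eta^{-\alpha})^{2/3}\ge\lambda_0$, then (1) with $\Lambda[X]=\sin X$ has symbolic dynamics on at least $c\lambda$ symbols, and $\operatorname{ent}(Q)\ge c\,\eta\ln\lambda$.*

**Proof.** Fix $T$ as in Theorem 5.2, and then fix $d$ as in Theorem 5.1. Constants may now depend on $T$ and $d$. We take $\lambda$ large and then $S$ large. Let $Q$ be the family (17). Its orbits are uniformly bounded, because $f$ is bounded.

*The initial stage.* Put $R=2\ln\lambda$, and set $F=0$ before $S-R$. By (3), for large $S$ we have $|X_n-x(s)|\le\lambda^{-3/2}$ and $|g/\lambda-F|\le1/\lambda$ after $S-R$. Before that time, $|g/\lambda|\le\lambda^{1/2}$. Hence

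$$z=\phi/\lambda+K*F+E,\qquad|E^{(i)}(S+u)|\le C\lambda^{-1/2}e^{-u/2}+C/\lambda\quad(u\ge-R,\ i\le2).$$

For $-R\le u\le-1$, as long as $|K'*F|+|K''*F|\le\ell/4$, we have $|z'|\ge c|u|e^{-u}$ and $|z''|\le C|z'|$. By (12), the primitive of $F$ is then $O(\lambda^{-1/2})$, and so is $K*F$ with two derivatives. By continuity, these bounds hold up to $u=-1$. Thus $E$ and the force before $S-1$ contribute $O(\lambda^{-1/2})$ in $C^2[S-1,\infty)$.

*Successive turning points.* Apply Theorem 5.1 first from time $S-1$, and then from time $U+d$ after each turning point $U$. At each step, add to $Z$ the impulse $w$, placed at the actual critical point of $z$.

Suppose that the impulses obtained so far lie in the windows (18). The errors (14) decay exponentially, and the steps are separated by at least 1. Their sum is therefore $O(\lambda^{-\nu_1})$, uniformly in the number of steps. So each critical point of $z$ is within $o(1)$ of the corresponding turning point, and $Z$ remains $\epsilon$-admissible. Theorem 5.2 then supplies the hypotheses for the next application of Theorem 5.1. All the times, impulses and critical values are continuous in $y$.

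*Choice of the initial condition.* As $y$ runs over $[1,2]$, the first critical value of $z$ covers an interval of length at least $\ell/2$.

Next, consider a parameter interval on which all impulses so far lie in their windows and the last one covers its whole window. By Theorem 5.2, the next critical value covers an interval of length at least $\ell T^{-3}$ if it is a minimum. If it is a maximum, it covers

$$W=K_*\big[1-\tfrac12T^{-4},\,1+\tfrac12T^{-4}\big].$$

For large $\lambda$, we can therefore pass to a compact subinterval that the phase $\lambda z(u_*)$ maps onto an interval of length $2\pi$. At a maximum, we may prescribe any interval $[4\pi k,4\pi k+2\pi]\subset\lambda W$ with $k\in\mathbb Z$. There are at least $c\lambda$ such integers $k$, and they are our symbols.

Since $|Z''(U)|\le1$, formula (15) shows that the new impulse takes values above $2$ and below $-2$ on this subinterval. It therefore maps a smaller compact subinterval onto the required window, around $1$ at a minimum and around $-q_0$ at a maximum. This completes the inductive step.

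The nested intervals give a parameter $y$ for which the $j$-th maximum of $x$ lies in $[4\pi k_j,4\pi k_j+2\pi]$, for any prescribed sequence $(k_j)$. These maxima occur at the times $S_j'$, which are spaced by $T+O(1/T)$. By (3), the orbit has peaks at times $S_j'+o(1)$, with heights in the disjoint intervals $J_k=[4\pi k-1,4\pi k+2\pi+1]$. Theorem 2.2 gives the entropy bound. $\square$

## 6. Conclusion

For $\eta>0$, the order $\alpha=2$ is the exact threshold for chaos in the mappings with non-local scaling. At or below this order, bounded orbits converge for every locally Lipschitz nonlinearity and every amplitude. Above it, polynomial nonlinearities approximate arbitrary interval dynamics in the sequence of maxima. For $\alpha>3$, the Chirikov–Taylor mapping proposed in [1] is itself chaotic at all large amplitudes.

The chaotic motion conjectured in [1] thus exists precisely for $\alpha>2$, and it reflects the scaling of the operators. The peaks occur at kick numbers with $n_{j+1}/n_j\approx e^{T/\eta}$, and each such dilation of time carries one freely chosen symbol.

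The chaotic orbits constructed here start from large initial values, and we have not shown that they form a set of positive measure. We also leave open whether the sine nonlinearity gives chaos for $2<\alpha\le3$, and whether the logistic nonlinearity does for $\alpha>2$. The case $\eta\le0$ is not treated.
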